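# Optimal higher-order Cheeger inequalities for hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louis proved the hypergraph Cheeger inequality $\gamma_2/2\le\phi_2\le\sqrt{2\gamma_2}$, together with higher-order versions that lose factors in both the number of sets and the rank $r$. We prove that every hypergraph, of any rank, satisfies
$$\gamma_k/2\le\phi_k\le C\sqrt{\gamma_1+\dots+\gamma_k}\le C\sqrt{k\gamma_k}.$$
The factor $\sqrt k$ is optimal already in rank three, although for graphs the optimal factor is $\sqrt{\log k}$. This answers a question of Louis in the negative. For a constant fraction of $k$ sets, the optimal factor is $\sqrt{s\log k/\log s}$, where $s=\min\{r,k\}$. Both upper bounds are cases of one inequality, which holds even for a semidefinite relaxation of the eigenvalues.

## 1. Introduction

### 1.1 Definitions

Let $H=(V,E,w)$ be a finite hypergraph with positive edge weights and positive degrees $d_v=\sum_{e\ni v}w_e$. Edges are nonempty sets of size at most $r$, where $r\ge2$ is an integer. As in [L, CLTZ], singleton edges are allowed. Logarithms are natural, $C$ denotes absolute constants, and $\lesssim$ hides an absolute constant.

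Let $\operatorname{vol}(S)=\sum_{v\in S}d_v$, and let $\delta(S)$ be the total weight of the edges *cut* by $S$, meaning those that meet both $S$ and $V\setminus S$. Put
$$\phi(S)=\frac{\delta(S)}{\operatorname{vol}(S)}\le1,\qquad \phi_k=\min_{S_1,\dots,S_k\text{ disjoint, nonempty}}\ \max_i\phi(S_i).$$
Thus $\phi_2$ is the expansion of $H$. Louis divides by $\min\{\operatorname{vol}(S),\operatorname{vol}(V\setminus S)\}$ instead. For $k\ge2$ this gives the same $\phi_k$, since a set with more than half the volume can be replaced by the complement of the union of the others.

Functions on $V$ carry the inner product $\sum_vd_vf(v)g(v)$, with norm $\|f\|$. Write
$$\operatorname{osc}_e f=\max_e f-\min_e f,\qquad Q(f)=\sum_ew_e(\operatorname{osc}_ef)^2 .$$
We use four spectral parameters from the literature.

* **Louis's eigenvalues** [L]. Let $f_1$ be a constant unit function, let $f_i$ minimize $Q$ among unit functions orthogonal to $f_1,\dots,f_{i-1}$, and put $\gamma_i=Q(f_i)$. For $i\ge3$ the value can depend on how ties are broken [CLTZ]. Our upper bounds hold for every choice.
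* **The orthogonal minimax value** [CLTZ]. This is $\xi_k=\min\max_{i\le k}Q(f_i)$, the minimum being over orthonormal $f_1,\dots,f_k$.
* **Reweighted eigenvalues** [LTW]. A reweighting $c$ distributes weight at most $w_e$ among the vertex pairs of each edge $e$. Let $L_c$ be the Laplacian of the resulting graph, normalized by the degrees $d_v$ of $H$. Then $\gamma_k^*=\max_c\lambda_k(L_c)$, where $\lambda_k$ is the $k$th smallest eigenvalue.
* **The semidefinite value** (compare [KLT, LTW]). A *$k$-embedding* is a map $v\mapsto F_v$ into a Euclidean space of any dimension with
$$\sum_vd_vF_vF_v^{T}\preceq I,\qquad \sum_vd_v|F_v|^2=k.$$
Its *energy* is $\sum_ew_e\ell_e^2$, where $\ell_e=\max_{u,v\in e}|F_u-F_v|$. Let $\sigma_k$ be the least energy of a $k$-embedding.

The following standard relations are checked in Section 2:
$$\sigma_k\le\gamma_1+\dots+\gamma_k,\qquad \sigma_k\le k\min\{\xi_k,\gamma_k^*\},\qquad \xi_k\le\gamma_k\le2\phi_k,\qquad\gamma_k^*\le2\phi_k.\tag{1}$$

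### 1.2 Previous results

Louis [L] proved $\gamma_2/2\le\phi_2\le\sqrt{2\gamma_2}$. For some constant $c>0$ he also gave
$$\phi_{ck}\lesssim\min\left\{\sqrt{r\log k},\ k^2\log k\log\log k\sqrt{\log r}\right\}\sqrt{\gamma_k},$$
and the same bound with $k$ in place of $k^2$ for a single set of size $O(|V|/k)$. His first open problem asks whether $\phi_k\lesssim\sqrt{\gamma_k\log k\log r}$. The journal version, by Chan, Louis, Tang and Zhang [CLTZ], states its higher-order inequalities in terms of $\xi_k$.

Lau, Tung and Wang [LTW] improved the dependence on $k$. They proved $\phi_2\lesssim\sqrt{\gamma_2^*\log r}$ and, for $\varepsilon\ge1/k$,
$$\phi_{(1-\varepsilon)k}\lesssim\sqrt k\,\varepsilon^{-4}\log k\,\sqrt{\gamma_k^*\log r}.$$

For graphs, the bound $O(\sqrt{\lambda_k\log k})$ for a constant fraction of $k$ sets is due to [LOT, LRTV]. Li [Li] recently proved it for exactly $k$ sets, improving Lau's bound $O(\log^{3/2}k\,\sqrt{\lambda_k})$. Replacing each edge $e$ by a cycle with weights $w_e/2$ and applying Li's theorem gives $\phi_k\lesssim\sqrt{rk\log k\cdot\gamma_k}$ for hypergraphs. The recent inequalities of Kamal and Bagchi [KB] concern a different spectrum, that of the clique expansion.

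### 1.3 New results

For real $t\ge1$, define
$$K_r(t)=\frac{s\log(t+1)}{\log s},\qquad\text{where } s=\min\{r,t+1\}.$$

**Theorem 1.** For every hypergraph and all integers $1\le t\le k\le|V|$,
$$\phi_{k-t+1}\le C\left(\sqrt{\frac{\sigma_k\log(t+1)}{t}}+\frac{\sigma_kK_r(t)}{t}\right).$$
Consequently $\phi_{k-t+1}\le C\sqrt{\sigma_kK_r(t)/t}$.

**Corollary 2.** Let $\lambda$ be any of $\gamma_k,\ \xi_k,\ \gamma_k^*$.

1. $\phi_k\lesssim\sqrt{\sigma_k}\le\sqrt{k\lambda}$. In particular $\phi_k\lesssim\sqrt{\gamma_1+\dots+\gamma_k}$.
2. For $0<\varepsilon<1$, we have $\phi_{\lceil(1-\varepsilon)k\rceil}\lesssim\sqrt{K_r(k)\lambda/\varepsilon}$.
3. Some nonempty $S$ with $|S|\le2|V|/k$ has $\phi(S)\lesssim\sqrt{K_r(k)\lambda}$.

The table compares the factors multiplying the square root of the eigenvalue. The middle column combines the bounds of Section 1.2, regardless of which eigenvalue each is stated for, and takes $\varepsilon\approx1/k$ in the last row.

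| Number of sets | Previous factor | New factor |
|---|---|---|
| $2$, with $\gamma_2^*$ | $\sqrt{\log r}$ | $1$ |
| $\Theta(k)$ | $\min\{\sqrt{r\log k},\ \sqrt k\log k\sqrt{\log r}\}$ | $\sqrt{s\log k/\log s}$, with $s=\min\{r,k\}$ |
| $k$ | $\min\{\sqrt{rk\log k},\ k^{9/2}\log k\sqrt{\log r}\}$ | $\sqrt k$ |

The new factors are optimal.

**Theorem 3.** In parts 1 and 2, $\gamma_k$ refers to an explicit valid sequence of minimizers.

1. For every $k\ge7$, some hypergraph of rank $3$ has $\phi_k=1$ and $\gamma_k\le21/k$.
2. For all integers $r\ge2$ and $k>t\ge1$, some regular hypergraph of rank at most $r$ has $\gamma_k\le16/K_r(t)$, while $\phi(S)\ge1/2$ whenever $0<|S|\le|V|/(t+1)$. In particular $\phi_{t+1}\ge1/2$.
3. For all integers $r\ge2$ and $1\le t\le k/2$, some hypergraph of rank at most $r$ has $\phi_{k-t+1}\ge1/2$ and $\sigma_k\le k\xi_k\le64t/K_r(t)$.

By part 3, the bound $\phi_{k-t+1}\lesssim\sqrt{k\xi_kK_r(t)/t}$ is optimal up to an absolute constant, simultaneously for all $r$, $k$ and $t\le k/2$. By parts 1 and 2, Corollary 2 is also optimal for Louis's $\gamma_k$: for exactly $k$ sets in every rank $r\ge3$, and for any fixed fraction of $k$ sets in every rank. We do not claim optimality for $\gamma_k$ when $1\ll t\ll k$.

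Part 1 answers Louis's question negatively. Section 7.2 also gives a counterexample that does not depend on tie-breaking.

**Remark on $k=2$.** Since $\gamma_2^*=\sigma_2\le\gamma_2$, the inequality $\gamma_2^*/2\le\phi_2\lesssim\sqrt{\gamma_2^*}$ strengthens Louis's upper bound, up to the constant, and uses an efficiently computable parameter. It may seem to conflict with the informal claim in [L] that beating $\sqrt{\phi_2\log r}$ is hard under the Small-Set Expansion Hypothesis, and with the nonexistence of linear operators deduced there. However, the formal hardness theorem in [L] has a gap of $\varepsilon$ versus order $\sqrt{\varepsilon\log r/r}$. That gap is compatible with our bound and does not imply those two claims.

### 1.4 Method

We first extract a set from each of $m$ places where the embedding is concentrated, and choose a centre in each set. The weighted sum $T$ of squared distances to the centres is at least $k-m$. This remaining mass is spread so thinly that random rounding yields at least $T$ further sets. The new sets may overlap the old ones, but an uncrossing argument separates them all at a constant-factor cost. So a single round suffices, whereas the graph arguments of Lau and Li use $O(\log k)$ rounds.

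Several ingredients are borrowed. The greedy choice of balls follows Mettu and Plaxton [MP]. The random set is an orthogonal separator in the spirit of [CMM, LM], built by correlated sampling as in [KT]. The gain from counting an edge $|e|$ times in the volume appears in [L] and [LM, Appendix B]. Cores are used by Lau (see [Li]), and uncrossing is used for min-max partitioning in [BFK].

## 2. Preliminaries

**Proof of (1).** If $f_1,\dots,f_k$ are orthonormal, then $F=(f_1,\dots,f_k)$ is a $k$-embedding with $\ell_e^2\le\sum_i(\operatorname{osc}_ef_i)^2$. Hence $\sigma_k\le\sum_iQ(f_i)$. This gives the bounds on $\sigma_k$ by $\sum\gamma_i$ and by $k\xi_k$. Also $\xi_k\le\gamma_k$, because the $\gamma_i$ are nondecreasing.

The matrices $G_{uv}=\sqrt{d_ud_v}\langle F_u,F_v\rangle$ of $k$-embeddings are exactly those with $0\preceq G\preceq I$ and $\operatorname{tr}G=k$. The energy equals $\max_c\operatorname{tr}(L_cG)$. The minimax theorem and Ky Fan's principle give
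$$\sigma_k=\max_c\sum_{i\le k}\lambda_i(L_c)\le k\gamma_k^*.$$

Finally, let $S_1,\dots,S_k$ attain $\phi_k$, and let $f=\sum a_i1_{S_i}$. Then $(\operatorname{osc}_ef)^2\le2\sum_{i:\,S_i\text{ cuts }e}a_i^2$. So $Q(f)\le2\phi_k\|f\|^2$ on a $k$-dimensional space. This gives $\gamma_k\le2\phi_k$. It also gives $\gamma_k^*\le2\phi_k$, since $Q$ dominates the quadratic form of every reweighting. ∎

**Cuts.** The function $\delta$ is symmetric and submodular. Submodularity applied to $A$ and $V\setminus B$ gives
$$\delta(A\setminus B)+\delta(B\setminus A)\le\delta(A)+\delta(B).\tag{2}$$
For $h\ge0$ put $\operatorname{TV}(h)=\sum_ew_e\operatorname{osc}_eh$. For any $P\subseteq V$,
$$\operatorname{TV}(h)=\int_0^\infty\delta(\{h>y\})\,dy,\qquad\sum_{v\in P}d_vh(v)=\int_0^\infty\operatorname{vol}(P\cap\{h>y\})\,dy.\tag{3}$$
A nonempty set $S$ is a *core* if $\phi(S')\ge\phi(S)$ for all nonempty $S'\subseteq S$.

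**The function $K_r$.** It equals $y+1$ for $1\le y\le r-1$, and $\frac r{\log r}\log(y+1)$ for $y\ge r-1$. Therefore $K_r(y)$ increases, $K_r(y)/y$ decreases, $K_r(1)=2$, and
$$K_r(y)\ge\min\{r,y\},\qquad K_r(y)\ge\log(y+1).$$

**Standing notation for Sections 3–6.** Fix a $k$-embedding $F$ and a number $\sigma>0$ that is at least its energy. For $y\ge1$ put
$$\Psi(y)=\sqrt{\frac{\sigma\log(y+1)}y}+\frac{\sigma K_r(y)}y .$$
Then $\Psi(y)$ decreases and $y\Psi(y)$ increases. For every $g\ge0$, Cauchy–Schwarz gives
$$\sum_ew_e\ell_e\sqrt{|e|}\,\min_eg\ \le\ \sqrt\sigma\Big(\sum_ew_e\sum_{v\in e}g(v)^2\Big)^{1/2}=\sqrt\sigma\,\|g\|.\tag{4}$$
Write $B(v,R)=\{u\in V:|F_u-F_v|\le R\}$. Fix the constants
$$\alpha=2^{-19},\qquad\mu=64\alpha=2^{-13}.$$

## 3. Cores from the concentrated part

**Lemma 4.** There are disjoint cores $S_1,\dots,S_m$, with $m\ge1$, and vertices $z_j\in S_j$ with the following properties. Put
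$$\rho_v=\min_j|F_v-F_{z_j}|,\qquad N(v)=B(v,\rho_v/7),\qquad T=\sum_vd_v\rho_v^2 .$$

* **(a)** For each integer $x\ge1$, fewer than $x$ of the cores have $\phi(S_j)>\Psi(x)/\alpha$.
* **(b)** If $\rho_v>0$, then $\sum_{u\in N(v)}d_u\rho_u^2\le\mu$.
* **(c)** If $\rho_v>0$, then $\operatorname{vol}(N(v)\cap S_j)\le\frac12\operatorname{vol}(S_j)$ for every $j$.
* **(d)** $T\ge k-m$.

*Proof.* Let $R_v$ be the least $R>0$ with $R^2\operatorname{vol}(B(v,R))\ge\alpha$. It exists by right-continuity. Scan the vertices in nondecreasing order of $R_v$, and keep the ball $B(v,2R_v)$ if it is disjoint from all balls already kept. Let the kept balls be $B_j=B(c_j,2R_{c_j})$, for $1\le j\le m$.

Let $S_j$ minimize $\phi$ among the nonempty subsets of $B_j$. It is a core. Choose $z_j\in S_j$ and $b_j\ge0$, with $b_j$ as small as possible, so that $B(z_j,b_j)$ contains more than half the volume of $S_j$. Note that
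$$|\rho_u-\rho_v|\le|F_u-F_v|.\tag{5}$$

(a) Let $g_j(v)=\max\{0,\,2R_{c_j}-|F_v-F_{c_j}|\}$. This function is supported in $B_j$ and is at least $R_{c_j}$ on $B(c_j,R_{c_j})$. Hence $\|g_j\|^2\ge\alpha$. By (3) and the choice of $S_j$,
$$\phi(S_j)\|g_j\|^2\le\operatorname{TV}(g_j^2).$$

Take any set $J$ of $x$ indices and put $g=\sum_{j\in J}g_j$. The supports are disjoint, so $\|g\|^2=\sum_{j\in J}\|g_j\|^2\ge\alpha x$, and an edge meets at most $\min\{r,x\}$ of them. Since $\operatorname{osc}_eg_j\le\ell_e$,
$$\sum_{j\in J}\operatorname{osc}_e(g_j^2)=\sum_{j\in J}\Big((\operatorname{osc}_eg_j)^2+2(\operatorname{osc}_eg_j)\min_eg_j\Big)\le\min\{r,x\}\ell_e^2+2\ell_e\min_eg.$$
Sum over edges, apply (4), and divide by $\|g\|^2$. This gives
$$\min_{j\in J}\phi(S_j)\le\frac{\min\{r,x\}\,\sigma}{\alpha x}+2\sqrt{\frac\sigma{\alpha x}}\le\frac{\Psi(x)}\alpha .$$

(b) The ball $B(v,2R_v)$ meets some kept ball $B_j$ with $R_{c_j}\le R_v$. As $z_j\in B_j$, we get $\rho_v\le2R_v+4R_{c_j}\le6R_v$. So $\rho_v/7<R_v$, and therefore $(\rho_v/7)^2\operatorname{vol}(N(v))<\alpha$. By (5), every $u\in N(v)$ has $\rho_u\le8\rho_v/7$. The sum in (b) is thus at most $64\alpha$.

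(c) Suppose $N(v)$ contains more than half the volume of $S_j$. For any $u\in N(v)\cap S_j$ we have $N(v)\subseteq B(u,2\rho_v/7)$, so $b_j\le2\rho_v/7$. The sets $N(v)$ and $B(z_j,b_j)$ share a vertex, since each contains more than half the volume of $S_j$. Hence $\rho_v\le|F_v-F_{z_j}|\le3\rho_v/7$, a contradiction.

(d) Let $\Pi$ be the orthogonal projection onto the span of $F_{z_1},\dots,F_{z_m}$. Then $\rho_v^2\ge|F_v|^2-|\Pi F_v|^2$. Also $\sum_vd_v|\Pi F_v|^2\le\operatorname{tr}\Pi\le m$, because $F$ is a $k$-embedding. ∎

## 4. A random set from the remaining mass

Keep the notation of Lemma 4, and let $V_+=\{v:\rho_v>0\}$.

**Lemma 5.** Suppose $T\ge1$, and put $p=\mu/T$. There is a random set $A\subseteq V_+$ such that:

* **(a)** $\Pr[v\in A]=p$ for all $v\in V_+$;
* **(b)** $\Pr[u\in A\mid v\in A]\le2p$ for all $v\in V_+$ and $u\notin N(v)$;
* **(c)** $\mathbb E\operatorname{TV}(\rho^21_A)\lesssim\Psi(T)$.

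*Proof.* **Normalizing the scale.** On $V_+$ consider the kernel
$$\frac{2\rho_u\rho_v}{\rho_u^2+\rho_v^2+|F_u-F_v|^2}=2\int_0^\infty\big(\rho_ue^{-y\rho_u^2}\big)\big(\rho_ve^{-y\rho_v^2}\big)e^{-y|F_u-F_v|^2}\,dy.$$
It is positive semidefinite because Gaussian kernels are, and its diagonal entries are $1$. So it is the Gram matrix of unit vectors $X_v$, and
$$|X_u-X_v|^2=2\,\frac{(\rho_u-\rho_v)^2+|F_u-F_v|^2}{\rho_u^2+\rho_v^2+|F_u-F_v|^2}.\tag{6}$$
If $u\in V_+\setminus N(v)$, then $\rho_v<7|F_u-F_v|$ and, by (5), $\rho_u<8|F_u-F_v|$. In that case (6) gives $|X_u-X_v|^2\ge1/57$.

**Construction.** Let $q=456\log(2/p)$, so that $\log(T+1)\le q\lesssim\log(T+1)$. Let $\psi_v$ be the Gaussian density with mean $\sqrt q\,X_v$ and identity covariance. The region
$$\Omega_v=\{(z,y):0<y<\psi_v(z)\}$$
has Lebesgue measure $1$. Take a Poisson process on $\bigcup_v\Omega_v$ with constant intensity $-\log(1-p)\le2p$. Let $A$ be the set of $v\in V_+$ for which $\Omega_v$ contains a point of the process. Then (a) holds.

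**Proof of (b).** We may assume $u\in V_+$. The measure of $\Omega_u\cap\Omega_v$ is
$$\int\min\{\psi_u,\psi_v\}\le\int\sqrt{\psi_u\psi_v}=e^{-q|X_u-X_v|^2/8}\le p/2 .$$
If $u,v\in A$, then either $\Omega_u\cap\Omega_v$ contains a point, or both of the disjoint regions $\Omega_u\setminus\Omega_v$ and $\Omega_v\setminus\Omega_u$ do. Thus $\Pr[u,v\in A]\le2p\cdot p/2+p^2=2p^2$.

**The probability of cutting an edge.** Let $e\subseteq V_+$ have size $n$, and suppose $\sqrt q\,|X_u-X_v|\le b$ for all $u,v\in e$. We claim that
$$\Pr[A\text{ cuts }e]\le8p\,n^{1/4}\,b\exp(3b^2/2).\tag{7}$$

Fix $u\in e$. Under the density $\psi_u$, the ratio $W_v=\psi_v/\psi_u$ is distributed as $\exp(aG-a^2/2)$, where $G$ is standard normal and $a=\sqrt q\,|X_u-X_v|\le b$. Put $y=\exp(a^2)$. Using $y-1\le a^2y$,
$$\mathbb E(W_v-1)^4=y^6-4y^3+6y-3=(y-1)^2(y^4+2y^3+3y^2-3)\le6b^4\exp(6b^2).$$
Consequently
$$\int\Big(\max_{v\in e}\psi_v-\min_{v\in e}\psi_v\Big)\le2\,\mathbb E\max_{v\in e}|W_v-1|\le2\Big(\sum_{v\in e}\mathbb E(W_v-1)^4\Big)^{1/4}\le4n^{1/4}b\exp(3b^2/2).$$
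The left side is the measure of $\bigcup_{v\in e}\Omega_v\setminus\bigcap_{v\in e}\Omega_v$. This region must contain a point if $A$ cuts $e$. That proves (7).

**Proof of (c).** Fix any edge $e$ of size $n\ge2$. Let $\rho_-$ and $\rho_+$ be the minimum and maximum of $\rho$ on $e$. By (5), $\rho_+\le\rho_-+\ell_e$. Since $\Pr[e\subseteq A]\le p$,
$$\mathbb E\operatorname{osc}_e(\rho^21_A)\le p\,(\ell_e^2+2\ell_e\rho_-)+\rho_+^2\Pr[A\text{ cuts }e].\tag{8}$$
Put $s_e=\min\{n,T+1\}$ and $s=\min\{r,T+1\}$. Then $2\le s_e\le s$, which implies $s_e/\log s_e\le2s/\log s$. We bound the last term of (8) in two cases.

*Case 1: $\rho_+^2\log s_e\le48q\ell_e^2$.* The cut probability is at most $\min\{np,1\}\le ps_e/\mu$. Hence
$$\rho_+^2\Pr[A\text{ cuts }e]\lesssim p\,q\,\ell_e^2\,\frac s{\log s}.$$

*Case 2: $\rho_+^2\log s_e>48q\ell_e^2$.* Since $q\ge\log s_e$, we have $\ell_e<\rho_+/2$. So $\rho_-\ge\rho_+/2>0$, and $e\subseteq V_+$. By (5) and (6), all $u,v\in e$ satisfy
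$$|X_u-X_v|^2\le2\ell_e^2/\rho_-^2\le8\ell_e^2/\rho_+^2.$$
Apply (7) with $b^2=8q\ell_e^2/\rho_+^2\le\frac16\log n$. Then $\exp(3b^2/2)\le n^{1/4}$, and
$$\rho_+^2\Pr[A\text{ cuts }e]\le8p\sqrt{8qn}\,\ell_e\rho_+\lesssim p\sqrt{q}\,\ell_e\sqrt n\,\rho_-.$$

Insert these bounds in (8), sum over the edges, and apply (4) with $g=\rho$, for which $\|g\|^2=T$. We obtain
$$\mathbb E\operatorname{TV}(\rho^21_A)\lesssim p\Big(\sqrt{q\sigma T}+q\sigma\frac s{\log s}\Big)\lesssim\Psi(T).\qquad∎$$

## 5. Uncrossing

The next lemma adds new sets to a family of cores without losing any core. It uses only (2), so it is unaffected by edges that meet many of the sets.

**Lemma 6.** Let $\tau,\theta>0$, and let $S_1,\dots,S_a$ be disjoint cores with $\phi(S_j)\le\tau$. Suppose the sets $P_i\subseteq L_i\subseteq V$, for $1\le i\le b$, satisfy:

1. $P_i\cap L_{i'}=\emptyset$ for $i\ne i'$;
2. every $S_j$ that meets some $P_i$ has at least a quarter of its volume outside $\bigcup_iL_i$;
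3. $\delta(L_i)+\tau\operatorname{vol}(L_i)<\theta\operatorname{vol}(P_i)$ for all $i$.

Then there are $a+b$ disjoint nonempty sets, each with $\phi\le4(\tau+\theta)$.

*Proof.* **Step 1.** For a core $S$ and any set $U$, inequality (2) gives
$$\delta(U\setminus S)\le\delta(U)+\delta(S)-\delta(S\setminus U)\le\delta(U)+\phi(S)\operatorname{vol}(U\cap S).$$
From each $L_i$ remove, one at a time, all cores that meet none of $P_1,\dots,P_b$. The resulting sets $U_i$ contain $P_i$ and satisfy
$$\delta(U_i)\le\delta(L_i)+\tau\operatorname{vol}(L_i)<\theta\operatorname{vol}(P_i).$$

**Step 2.** Suppose $U_i$ meets $U_{i'}$ for some $i\neq i'$. By (2), we can remove their intersection from one of the two without increasing its value of $\delta$. By condition 1, no vertex of $P_i$ or $P_{i'}$ is removed. Repeat until the $U_i$ are disjoint. They then satisfy
$$\delta(U_i)<\theta\operatorname{vol}(U_i).\tag{9}$$

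**Step 3.** Start with $S_j'=S_j$. Suppose a current set $U=U_i$ meets a current set $S=S_j'$. By (2), at least one of the following holds:
$$\delta(U\setminus S)\le\delta(U)-\theta\operatorname{vol}(U\cap S),\qquad\delta(S\setminus U)\le\delta(S)+\theta\operatorname{vol}(U\cap S).$$
If the first holds, replace $U$ by $U\setminus S$. Otherwise replace $S$ by $S\setminus U$. Each step shrinks a set, so the process ends with all sets disjoint.

The strict inequality (9) is preserved. So each final $U_i$ is nonempty and has $\phi(U_i)<\theta$.

The cores removed in Step 1 meet no $U_i$ and never change. Every other core loses only vertices of $\bigcup_iL_i$. By condition 2, $\operatorname{vol}(S_j')\ge\frac14\operatorname{vol}(S_j)$ for every $j$. Moreover,
$$\delta(S_j')\le\delta(S_j)+\theta\operatorname{vol}(S_j\setminus S_j')\le(\tau+\theta)\operatorname{vol}(S_j).$$
Thus $\phi(S_j')\le4(\tau+\theta)$. ∎

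## 6. Proof of Theorem 1 and Corollary 2

Apply Lemma 4. Put $x=\lceil t/2\rceil$ and $\tau=\Psi(x)/\alpha$, and note that $\Psi(x)\le2\Psi(t)$. Retain only the cores with $\phi(S_j)\le\tau$. There are at least $m-x+1$ of them. The function $\rho$ is still defined by all $m$ centres.

If $k-m\le t-x$, the retained cores already give $\phi_{k-t+1}\le\tau\lesssim\Psi(t)$. So assume $k-m\ge t-x+1$. Then
$$T\ge k-m\ge x\ge1,\qquad\Psi(T)\le\Psi(x)\le2\Psi(t).$$

**Sampling.** Let $p=\mu/T$, and take independent copies $A_1,\dots,A_M$ of the set in Lemma 5, where
$$M=\Big\lfloor\frac1{16p}\Big\rfloor\ge\frac1{32p}=256\,T.$$
Call a retained core *crowded* if more than three quarters of its volume lies in $\bigcup_iA_i$. Call $v\in A_i$ *private* if it lies in no other $A_{i'}$ and in no crowded core.

We claim that for every $v\in V_+$,
$$\Pr[v\text{ is private}\mid v\in A_i]\ge\tfrac12.\tag{10}$$
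Condition on $v\in A_i$. The probability that $v$ lies in another sample is at most $(M-1)p$.

Suppose $v$ belongs to a retained core $S_j$. By Lemma 4(c), this core can be crowded only if the samples cover volume more than $\frac14\operatorname{vol}(S_j)$ within $S_j\setminus N(v)$. By Lemma 5(a,b), each vertex outside $N(v)$ is covered with conditional probability at most $(M+1)p$. By Markov's inequality, $S_j$ is crowded with conditional probability at most $4(M+1)p$.

The two failure probabilities sum to at most $(5M+3)p\le8Mp\le1/2$. This proves (10).

**Many samples are good.** Define
$$h_i=\rho^21_{A_i},\qquad Y_i=\sum_{v\in A_i}d_v\rho_v^2,\qquad Y_i'=\sum_{v\in A_i\text{ private}}d_v\rho_v^2 .$$
Then $\mathbb EY_i=pT=\mu$, and $\mathbb EY_i'\ge\mu/2$ by (10). Split the inner sum below according to whether $u\in N(v)$. Lemmas 4(b) and 5(b) give
$$\mathbb E(Y_i')^2\le\mathbb EY_i^2=\sum_{v\in V_+}p\,d_v\rho_v^2\sum_ud_u\rho_u^2\Pr[u\in A_i\mid v\in A_i]\le\mu(\mu+2pT)=3\mu^2 .$$
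By the Paley–Zygmund inequality, $\Pr[Y_i'\ge\mu/4]\ge1/48$.

By Lemma 5(c), for $\theta=C\Psi(t)$ with $C$ a large enough absolute constant,
$$\mathbb E\big[\operatorname{TV}(h_i)+\tau Y_i\big]\le\theta\mu/384 .$$
By Markov's inequality, $\operatorname{TV}(h_i)+\tau Y_i\ge\theta\mu/4$ has probability at most $1/96$.

Call $i$ *good* if $\operatorname{TV}(h_i)+\tau Y_i<\theta Y_i'$. Each index is good with probability at least $1/48-1/96=1/96$. The number of good indices is at most $M$. So with probability at least $1/192$ it is at least $M/192\ge T$. Fix such an outcome.

**Extracting the sets.** For each good $i$, formula (3) gives a level set $L_i=\{h_i>y_i\}\subseteq A_i$ such that
$$\delta(L_i)+\tau\operatorname{vol}(L_i)<\theta\operatorname{vol}(P_i),$$
where $P_i$ is the set of private vertices in $L_i$. Conditions 1 and 2 of Lemma 6 hold for these sets and the retained cores, by the definition of a private vertex. That lemma yields at least
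$$(m-x+1)+T\ \ge\ k-x+1\ \ge\ k-t+1$$
disjoint nonempty sets with $\phi\le4(\tau+\theta)\lesssim\Psi(t)$.

Take $F$ optimal and let $\sigma$ decrease to $\sigma_k$. This proves the first bound of Theorem 1.

For the second bound, put $z=\sigma_kK_r(t)/t$. Since $K_r(t)\ge\log(t+1)$ and $\phi\le1$, we have $\phi_{k-t+1}\lesssim\min\{1,\sqrt z+z\}\le2\sqrt z$. ∎

**Proof of Corollary 2.** Use (1) throughout. For part 1, take $t=1$. For part 2, take $t=\lfloor\varepsilon k\rfloor+1$, so that $K_r(t)/t\le K_r(k)/(\varepsilon k)$. For part 3, take the smallest of the sets given by part 2 with $\varepsilon=1/2$. ∎

**Remark.** Given $F$, the proof is a randomized polynomial-time algorithm, counting real arithmetic and sampling at unit cost. The cores are found by minimizing the submodular functions $\delta(S)-y\operatorname{vol}(S)$ parametrically in $y$. The Poisson process is sampled region by region, discarding points that lie in earlier regions. Lemma 4(b) gives $T\le\mu|V|$, so $M\le|V|$. A near-optimal $F$ is obtained by semidefinite programming.

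## 7. Proof of Theorem 3

### 7.1 Exactly $k$ sets in rank three

Let $n+1\ge4$ be a power of two. Take vertices $o,u_1,v_1,\dots,u_n,v_n$ and the edges $\{o,u_i,v_i\}$, each of weight $1$. Then $d_o=n$. Add singleton edges as needed so that every $u_i$ and $v_i$ has degree $(n-1)/2$. Any $2n+1$ disjoint nonempty sets are singletons, so $\phi_{2n+1}=\phi(\{o\})=1$.

Every function orthogonal to the constants can be written uniquely as
$$f(o)=-\frac{n-1}n\,x_0,\qquad f(u_i)=\frac{x_0}n+y_i+x_i,\qquad f(v_i)=\frac{x_0}n+y_i-x_i,$$
where $x=(x_0,\dots,x_n)\in\mathbb R^{n+1}$, $y\in\mathbb R^n$ and $\sum_iy_i=0$. In these coordinates,
$$\|f\|^2=(n-1)(|x|^2+|y|^2),\qquad Q(f)=\sum_{i=1}^n\max\{2|x_i|,\ |x_i|+|x_0+y_i|\}^2 .$$

For $a,b\ge0$, the number $\max\{2a,a+b\}^2$ is at least $4a^2$. It is also at least $3a^2+b^2$, as one sees by treating $b\le a$ and $b\ge a$ separately. Hence
$$\max\{2a,a+b\}^2\ge(4-\beta)a^2+\beta b^2\qquad(0\le\beta\le1).\tag{11}$$

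With $\beta=1$ this gives
$$Q(f)\ge3\sum_{i\ge1}x_i^2+nx_0^2+|y|^2\ge3|x|^2+|y|^2,$$
with equality when $x=0$. So $Q(f)/\|f\|^2$ is minimized exactly on the $(n-1)$-dimensional space $\{x=0\}$. The minimizers $f_2,\dots,f_n$ span this space, and all later minimizers have $y=0$.

When $y=0$, inequality (11) with $\beta=4/(n+1)$ gives
$$Q(f)\ge\frac{4n}{n+1}|x|^2,$$
with equality for every $x\in\{\pm1\}^{n+1}$. The normalized rows of a Hadamard matrix of order $n+1$ are therefore a valid choice of the remaining $n+1$ minimizers. For this choice,
$$\gamma_{2n+1}=\frac{4n}{n^2-1}.$$

For general $k\ge7$, choose the largest such $n$ with $2n+1\le k$. Then $k\le4n+2$. Add $k-2n-1$ isolated vertices, each carrying a singleton edge. These only add zeros at the start of the eigenvalue sequence. We obtain $\phi_k=1$ and
$$k\gamma_k\le\frac{4n(4n+2)}{n^2-1}\le21.$$
This proves part 1. ∎

### 7.2 Small sets in every rank

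We use a hypergraph version of the noisy hypercube example from [LOT]. The following lemma identifies its minimizers exactly.

**Lemma 7.** Let $Y_1,\dots,Y_n$, with $n\ge2$, be independent copies of a real random variable $Y$ taking finitely many values. Then
$$\mathbb E\big(\max_iY_i-\min_iY_i\big)^2\ge\kappa_n\operatorname{Var}Y,\qquad\kappa_n=4(1-2^{1-n}).$$
Equality holds for a uniform random sign. The inequality is strict if $n\ge3$ and $Y$ takes at least three values.

*Proof.* For $x<y$, put $a=\Pr[Y\le x]$ and $b=\Pr[Y>y]$, so that $a+b\le1$. Then
$$\Pr[\min_iY_i\le x,\ \max_iY_i>y]=1-(1-a)^n-(1-b)^n+(1-a-b)^n=ab\,G(a,b),$$
where
$$G(a,b)=n(n-1)\int_0^1\!\!\int_0^1(1-au-bv)^{n-2}\,du\,dv.$$
On the triangle $a,b\ge0$, $a+b\le1$, the function $G$ is symmetric, convex and nonincreasing in each variable. Therefore
$$G(a,b)\ge G\big(\tfrac{a+b}2,\tfrac{a+b}2\big)\ge G\big(\tfrac12,\tfrac12\big)=\kappa_n.$$
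The expected squared range equals $2\iint_{x<y}ab\,G(a,b)\,dx\,dy$. The case $n=2$ of this identity gives $\operatorname{Var}Y=2\iint_{x<y}ab\,dx\,dy$. The inequality follows, and so does equality for a uniform sign.

If $Y$ takes at least three values, then $ab>0$ and $a+b<1$ on a set of pairs $(x,y)$ of positive measure. On that set $G(a,b)>\kappa_n$ when $n\ge3$. ∎

**Construction.** Put
$$s=\min\{r,t+1\},\qquad n=\lfloor s/2\rfloor+1,\qquad\beta=\frac{\log s}{\log(t+1)},\qquad\eta=\frac{2\beta}{1+\beta}.$$
Then $2\le n\le r$ and $0<\eta\le1$.

Let $V=\{\pm1\}^k$. Choose $I\subseteq[k]$ by including each coordinate independently with probability $\eta$, and choose uniform signs outside $I$. Complete these signs to points $x^1,\dots,x^n$ using independent uniform signs on $I$. Give a set $e$ the weight $\Pr[\{x^1,\dots,x^n\}=e]$.

Every degree is at most $n2^{-k}$. Add singleton weight to make every degree equal to $n2^{-k}$. Then $\|f\|^2=n\,\mathbb Ef^2$, with the expectation over a uniform vertex.

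**Eigenvalues.** Condition on $I$ and on the signs outside $I$, and apply Lemma 7. Expanding the expected conditional variance in the Fourier–Walsh basis gives
$$Q(f)\ge\kappa_n\sum_{J\subseteq[k]}\big(1-(1-\eta)^{|J|}\big)\hat f(J)^2\ge\kappa_n\eta\operatorname{Var}f .\tag{12}$$
The coordinate functions attain equality throughout. After normalization they are therefore valid minimizers, and
$$\gamma_k=\frac{\kappa_n\eta}n\le\frac{16\beta}s=\frac{16}{K_r(t)} .$$

**Expansion.** We use the small-set expansion theorem for the cube [O, §9.5]. It states that if $x,y$ are uniform and $\varrho$-correlated with $0\le\varrho\le1$, and $S$ has density $a$, then $\Pr[x,y\in S]\le a^{2/(1+\varrho)}$.

For $i\ne j$, the points $x^i,x^j$ are $(1-\eta)$-correlated, and $2/(2-\eta)=1+\beta$. So if $a\le1/(t+1)$, then
$$\Pr[x^i,x^j\in S]\le a^{1+\beta}\le a/s.$$
The random edge is cut whenever exactly one index $i$ has $x^i\in S$. Hence
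$$\delta(S)\ge na\Big(1-\frac{n-1}s\Big)\ge\frac{na}2=\frac{\operatorname{vol}(S)}2 .$$
This proves part 2. ∎

**Independence of tie-breaking.** Suppose $\eta<1$ and $n\ge3$, and let a nonzero mean-zero $f$ attain equality throughout (12). The second equality forces $f$ to be linear. The first, on the event $I=[k]$, forces $f$ to take only two values. So $f$ is a multiple of a coordinate function, and $\gamma_k$ does not depend on any choice.

In particular, take $t=k-1$ and $r=\lceil\sqrt k\,\rceil$ with $k$ large. Then $\phi_k\ge1/2$ and $\gamma_k\le16/\sqrt k$. This refutes $\phi_k\lesssim\sqrt{\gamma_k\log k\log r}$ under every tie-breaking rule.

### 7.3 All numbers of sets

Let $H_0$ be the hypergraph of part 2 with $2t$ in place of $k$. It has orthonormal functions $g_1,\dots,g_{2t}$ with $Q(g_j)\le16/K_r(t)$, and $\phi_{t+1}(H_0)\ge1/2$. Add $k-2t$ isolated vertices, each carrying a singleton edge, and extend the $g_j$ by zero.

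Among any $k-t+1$ disjoint sets, at least $t+1$ contain no new vertex. Thus $\phi_{k-t+1}\ge1/2$.

The $g_j$ and the normalized indicators of the new vertices form $k$ orthonormal functions. Split them into $2t$ groups, where group $j$ contains $g_j$ and has size $n_j\ge\lfloor k/(2t)\rfloor\ge k/(4t)$. In the span of group $j$, choose an orthonormal basis all of whose members have inner product $n_j^{-1/2}$ with $g_j$. Such a basis exists because some orthogonal matrix has first column $n_j^{-1/2}(1,\dots,1)^T$.

Values at the new vertices do not affect $Q$. So each of these basis functions $f$ satisfies
$$Q(f)=\frac{Q(g_j)}{n_j}\le\frac{64\,t}{kK_r(t)} .$$
Together they are $k$ orthonormal functions, so $k\xi_k\le64t/K_r(t)$. This proves part 3. ∎

## References

[BFK] N. Bansal, U. Feige, R. Krauthgamer, K. Makarychev, V. Nagarajan, J. Naor, R. Schwartz. Min-max graph partitioning and small set expansion. *SIAM J. Comput.*, 2014.

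[CLTZ] T-H. H. Chan, A. Louis, Z. G. Tang, C. Zhang. Spectral properties of hypergraph Laplacian and approximation algorithms. *J. ACM*, 2018. arXiv:1605.01483.

[CMM] E. Chlamtáč, K. Makarychev, Y. Makarychev. How to play unique games using embeddings. *FOCS*, 2006.

[KB] R. Kamal, A. Bagchi. A Cheeger inequality for hypergraphs and its applications. arXiv:2609.16286, 2026.

[KLT] T. C. Kwok, L. C. Lau, K. C. Tung. Cheeger inequalities for vertex expansion and reweighted eigenvalues. *FOCS*, 2022. arXiv:2203.06168.

[KT] J. Kleinberg, É. Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. *J. ACM*, 2002.

[L] A. Louis. Hypergraph Markov operators, eigenvalues and approximation algorithms. *STOC*, 2015. arXiv:1408.2425.

[Li] Y. Li. A sharp higher-order Cheeger inequality. arXiv:2609.35369, 2026.

[LM] A. Louis, Y. Makarychev. Approximation algorithms for hypergraph small set expansion and small set vertex expansion. arXiv:1404.4575.

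[LOT] J. R. Lee, S. Oveis Gharan, L. Trevisan. Multi-way spectral partitioning and higher-order Cheeger inequalities. *J. ACM*, 2014. arXiv:1111.1055.

[LRTV] A. Louis, P. Raghavendra, P. Tetali, S. Vempala. Many sparse cuts via higher eigenvalues. *STOC*, 2012.

[LTW] L. C. Lau, K. C. Tung, R. Wang. Cheeger inequalities for directed graphs and hypergraphs using reweighted eigenvalues. *STOC*, 2023. arXiv:2211.09776.

[MP] R. Mettu, C. G. Plaxton. The online median problem. *SIAM J. Comput.*, 2003.

[O] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
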